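\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}^2}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Classification of Hamilton--Jacobi separation in asymptotically flat vacuum spacetimes of dimension at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}
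\maketitle

\begin{abstract}
We determine the stationary, asymptotically flat vacuum metrics of non-zero mass, in every dimension at least five, whose geodesic Hamilton--Jacobi equation separates in some coordinate system on some open set. No rotational symmetry, Killing--Yano tensor or special form of the coordinates is assumed. Near infinity such a metric is either a Myers--Perry metric or, in odd dimensions, a metric of cohomogeneity one with unitary symmetry. We also show that a metric of the second kind which is bounded by a regular horizon is again a Myers--Perry metric. In this sense the Myers--Perry black holes are the only separable vacuum black holes in higher dimensions. The rotation parameters arise from a concircular tensor on the sphere at infinity.
\end{abstract}

\tableofcontents

\section{Introduction}

Rajaratnam and McLenaghan \cite{RM14}, continuing the work of Eisenhart \cite{Eis34}, classified the orthogonal separable metrics with diagonal curvature. They deduced that every orthogonal separable web on a space of constant curvature carries a concircular tensor (see \cite{BKM22} for the explicit list of these webs), and they asked which other spaces of interest can be brought under similar control. Beyond constant curvature, the most important separable spaces are rotating black holes, and there the separation is not orthogonal.

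Carter \cite{Car68} recovered the Kerr metric by imposing the Einstein equations on a class of separable metrics, and the four-dimensional problem was pursued further in \cite{BO83}. In higher dimensions the Myers--Perry metrics \cite{MP86} are separable \cite{FS03,FKK07}, but they are no longer the only vacuum black holes \cite{ER02}. One would therefore like to know whether separability singles them out.

The known converse results start from stronger hypotheses. Houri, Oota and Yasui \cite{HOY07,HOY09} and Krtou\v s, Frolov and Kubiz\v n\'ak \cite{KFK08} characterized the Kerr--NUT--(A)dS metrics, which include the Myers--Perry metrics, by a closed conformal Killing--Yano form; see \cite{FKK17} for a review. Closest to our question is the work of Kol\'a\v r and Krtou\v s \cite{KK16}, who solved the Einstein equations for a separable ansatz modelled on Carter's. That ansatz fixes the number of Killing vectors, the shape of the St\"ackel matrix and the way in which the ignorable momenta enter it.

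In this article we settle the question for stationary asymptotically flat metrics, assuming only separability. Two ideas from the literature guide the proof. The first is that separable coordinates which have a flat limit should be ellipsoidal, as Chervonyi and Lunin found for certain D-brane backgrounds \cite{CL14}. The second is that the Robertson condition tends to force the St\"ackel matrix into Benenti's class, as was shown for a special family of St\"ackel systems in \cite{BDSS13}.

\subsection{Concircular tensors and Myers--Perry metrics}

Throughout, $d\ge4$, $M=\R\times\{x\in\R^d: r=|x|>r_0\}$, and $g$ is a smooth Ricci-flat Lorentzian metric on $M$. We assume that $\partial_t$ is a timelike Killing vector and that, for some $0<\epsilon<1$,
\begin{equation}\label{eq:AF}
g=-(1-\Phi)\,\dd t^2+\Big(1+\frac{\Phi}{d-2}\Big)|\dd x|^2+O(r^{2-d-\epsilon}),\qquad \Phi=\frac{\mu}{r^{d-2}},\quad \mu\neq0 .
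\end{equation}
This is the usual form of a stationary asymptotically flat vacuum metric of non-zero mass (cf.\ \cite{BC07}). Estimates by powers of a radial variable are always understood to hold with all derivatives: a Cartesian or radial derivative lowers the power by one.

We identify symmetric contravariant tensors with polynomials in the momenta, and write $H=g^{\mu\nu}p_\mu p_\nu$. A matrix $B\in\so(d)$ also stands for the vector field $Bx$ and for its momentum. A chart is \emph{separable} if the equation $H=\mathrm{const}$ has an additively separated complete integral in it.

Points of the unit sphere $S^{d-1}$ are denoted by $n$. On the sphere we use the round metric to identify $2$-tensors with endomorphisms, so that the metric itself is $I$. A symmetric tensor $L$ is \emph{concircular} if $\nabla_cL_{ab}=\alpha_{(a}I_{b)c}$ for some covector $\alpha$. The concircular tensors of the sphere are exactly the restrictions of constant symmetric $d\times d$ matrices $S$ to its tangent spaces (see \cite{RMV16}). Given $S$ and its restriction $L$, put
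\begin{equation}\label{eq:UQ}
U(z)=\langle (z+S)^{-1}n,n\rangle,\qquad Q_z=U(z)\,(z+L)^{-1}.
\end{equation}
If $S=\operatorname{diag}(S_i)$, then $Q_z=\sum_{i<j}(n_ip_j-n_jp_i)^2/((z+S_i)(z+S_j))$. So $Q_z$ is a Killing tensor of the sphere.

Now consider metrics in coordinates $(t,\rho,n)$ of the form
\begin{equation}\label{eq:form}
U(\rho)\,(H+p_t^2)=4\big(1+\chi(\rho)\big)p_\rho^2+Q_\rho+\delta(\rho).
\end{equation}
For $\chi=\delta=0$ this is Minkowski space, with $x=(\rho+S)^{1/2}n$. The \emph{Myers--Perry metric} with mass parameter $\mu$ and rotation matrix $\xi\in\so(d)$ is given by
\begin{equation}\label{eq:MP}
S=-\xi^2,\qquad \chi=-\frac{\mu\rho}{\sqrt{\det(\rho+S)}},\qquad \delta=\frac{\chi}{\rho(1+\chi)}\Big(p_t+(\rho+S)^{-1}\xi\Big)^2 .
\end{equation}
Here $\sqrt\rho$ is the Boyer--Lindquist radius, and the non-zero eigenvalues of $\xi$ are $\pm ia_j$, where the $a_j$ are the usual rotation parameters.

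\subsection{Separable asymptotically flat vacuum metrics}

One further class of metrics occurs. Let $d$ be even, let $J\in\so(d)$ be a complex structure, and put $\vartheta=\langle Jn,\dd n\rangle$ and $\gamma=|\dd n|^2-\vartheta^2$. The metrics
\begin{equation}\label{eq:unitary}
g=\dd\sigma^2-f(\sigma)^2\dd t^2+a(\sigma)^2\big(\vartheta-\omega(\sigma)\dd t\big)^2+R(\sigma)^2\gamma ,
\end{equation}
where $f$, $a/\sigma$ and $R/\sigma$ are $1+O(\sigma^{-\epsilon})$ and $\omega=O(\sigma^{-3})$, are invariant under $\R\times U(d/2)$. For them the vacuum equations are ordinary differential equations.

\begin{theorem}[Separation Theorem]\label{thm:main}
Let $g$ be a stationary vacuum metric of dimension $d+1\ge5$ satisfying \eqref{eq:AF}. Then some open subset of $M$ has a separable chart if and only if, in a neighbourhood of infinity, $g$ is isometric to
\begin{itemize}
\item[(i)] a Myers--Perry metric, or
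\item[(ii)] a metric of the form \eqref{eq:unitary}, with $d$ even.
\end{itemize}
\end{theorem}

In even spacetime dimensions only (i) occurs, and no horizon has to be assumed. In odd dimensions a horizon removes the second alternative. We say that \eqref{eq:unitary}, continued inwards as a vacuum metric, is \emph{bounded by a regular horizon} if $f^2,a,R,\omega$ extend smoothly, as functions of $\lambda=\int f\,\dd\sigma$, to a finite value of $\lambda$ at which $f=0$ and $a,R>0$. This is regularity in Eddington--Finkelstein coordinates, and the horizon may be degenerate.

\begin{theorem}[Separation Theorem II]\label{thm:horizon}
A metric in case (ii) of Theorem~\ref{thm:main} which is bounded by a regular horizon is a Myers--Perry metric with equal rotation parameters.
\end{theorem}

In five dimensions the non-degenerate case of Theorem~\ref{thm:horizon} is also covered by the uniqueness theorem of Morisawa and Ida \cite{MI04}, whose method is special to that dimension. Theorem~\ref{thm:main} applies to the black ring \cite{ER02}, for which chaotic geodesics have been found numerically \cite{IIT11}. It applies equally to black holes whose metrics are not known explicitly.

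The article is organized as follows. In Section~\ref{sec:prelim} we recall the standard form of a separable metric and determine how Killing tensors behave at infinity. In Section~\ref{sec:infinity} we construct separable coordinates adapted to infinity and find the concircular tensor. Theorem~\ref{thm:main} is proved in Section~\ref{sec:class} and Theorem~\ref{thm:horizon} in Section~\ref{sec:horizon}.

\section{Preliminary results}\label{sec:prelim}

\subsection{The standard form of a separable metric}

A coordinate $q^i$ of a separable chart is of \emph{first class} if $(\partial H/\partial q^i)/(\partial H/\partial p_i)$ is linear in the momenta, and of \emph{second class} otherwise. We use the following theorem of Benenti \cite{Ben80,Ben97} (see also \cite{KM81}).

On a smaller open set, a separable chart can be replaced by a separable chart $(q^a,y^\alpha)$, $a=1,\dots,k$, in which the $y^\alpha$ are ignorable and the $q^a$ are of second class. Let $V$ be the real span of the Killing vectors $\partial/\partial y^\alpha$. There are an invertible matrix $\varphi_{aj}(q^a)$ and Killing tensors $K_0=H,K_1,\dots,K_{k-1}$, in involution with each other and with $V$, such that for each $a$
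\begin{equation}\label{eq:sep}
\sum_j\varphi_{aj}(q^a)K_j=p_a^2+A_a(q^a)\qquad\text{or}\qquad \sum_j\varphi_{aj}(q^a)K_j=p_aB_a(q^a)+A_a(q^a).
\end{equation}
Here $A_a$ takes values in $\Sym V$ and $B_a$ in $V$. In the second case $\dd q^a$ is null.

When there are no null coordinates, the equation $R_{ab}=0$ for $a\ne b$ is equivalent to the \emph{Robertson condition} \cite{Eis34,BCR02}
\begin{equation}\label{eq:Rob}
\partial_a\partial_b\log\big(\sqrt{|\det g|}\,|g^{aa}|\big)=0 .
\end{equation}

The stationary vacuum equations are elliptic in harmonic coordinates, so $g$ is analytic in a suitable atlas \cite{MzH70}. Killing tensors are the parallel sections of an analytic connection, and $M$ is simply connected. Hence local Killing vectors and tensors extend uniquely to $M$, and analytic identities between them persist.

\subsection{Killing tensors at infinity}

\begin{lemma}\label{lem:poly}
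Let $K$ be a Killing $2$-tensor on $M$. In the region $|t|\le r$ we have $K=\bar K+O(\log r)$ and $\partial(K-\bar K)=O(r^{-1})$, where $\bar K$ is a Killing tensor of Minkowski space. If $\bar K$ has degree at most one in $(t,x)$, it can be chosen so that $K=\bar K+O(r^{-1})$. If $K\to0$ at infinity, then $K=0$.
\end{lemma}

\begin{proof}
The third derivatives of a symmetric $2$-tensor are constant linear combinations of the second derivatives of $\partial_{(\lambda}K_{\mu\nu)}$. The Christoffel symbols are $O(r^{-3})$, so the Killing equation gives
\begin{equation}\label{eq:third}
|\partial^3K|\le Cr^{-5}m,\qquad m=|K|+r|\partial K|+r^2|\partial^2K| ,
\end{equation}
together with the corresponding differentiated estimates. Gronwall's inequality along rays shows that $\partial^2K$ is bounded. Hence $\partial^3K=O(r^{-3})$, and three integrations give the first assertion with $\bar K$ a quadratic polynomial. Its symmetrized derivative is a polynomial of size $O(r^{-1})$ and so vanishes.

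If $\bar K$ has degree at most one, then $m=O(r)$ and $\partial^3K=O(r^{-4})$, which gives the second assertion. If $K\to0$, then $m=O(r^{-1})$. Integrating \eqref{eq:third} from infinity gives $\sup_{r\ge R}rm\le C'R^{-2}\sup_{r\ge R}rm$, so $K=0$.
\end{proof}

Thus each $K\neq0$ has a \emph{weight} $w\in\{0,1,2\}$ and a \emph{leading term} $K^\infty\ne0$. The leading term is a flat Killing tensor, homogeneous of degree $w$ in $(t,x)$, and $K=K^\infty+O(r^{w-1})$. The mass restricts it as follows.

\begin{proposition}\label{prop:lead}
Every Killing $2$-tensor $K\ne0$ on $M$ is independent of $t$. Its leading term is a Killing tensor of $S^{d-1}$ if $w=2$, is $p_tB$ with $B\in\so(d)$ if $w=1$, and is a combination of $p_t^2$ and $|p|^2=\sum_{i=1}^dp_i^2$ if $w=0$.

Every Killing vector is independent of $t$. It is either a multiple of $\partial_t$ or of the form $Bx+\mathrm{const}+O(r^{-1})$ with $0\ne B\in\so(d)$.
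\end{proposition}

\begin{proof}
Write $g=W^{-1}(\dd t+\theta)^2+h$, where $h$ is the metric on the quotient by $\partial_t$. Put $F=\dd\theta$ and $\pi=p-p_t\theta$. Then $H=|\pi|_h^2+Wp_t^2$, and
\[
W=-1-\Phi+O(r^{2-d-\epsilon}),\qquad F=O(r^{1-d-\epsilon}).
\]
Raising indices with $h$, and with a suitable sign convention for the endomorphism $F$, the equations of motion are
\[
\dot x=2\pi,\qquad \nabla_{\dot x}\pi=-p_t^2\,\dd W+2p_tF\pi,\qquad \dot t=2Wp_t-2\theta(\pi).
\]
So the derivative of a $t$-independent function $K'=k(\pi,\pi)+2p_t\,\zeta(\pi)+cp_t^2$ along the flow is
\begin{equation}\label{eq:Kdot}
\begin{split}
2\nabla k(\pi,\pi,\pi)&+4p_t\big[\nabla\zeta(\pi,\pi)+k(\pi,F\pi)\big]\\
&+2p_t^2\big[\dd c(\pi)-k(\dd W,\pi)+2\zeta(F\pi)\big]-2p_t^3\,\zeta(W).
\end{split}
\end{equation}

\textbf{Case 1} ($K$ is independent of $t$). Take $K'=K$. The components $k^\infty,\zeta^\infty,c^\infty$ of $K^\infty$ are a Euclidean Killing tensor, a Euclidean Killing vector and a constant, all homogeneous of degree $w$. To leading order the last two terms of \eqref{eq:Kdot} give $\zeta^\infty(\Phi)=0$ and $\dd\alpha=0$, where $\alpha=r^{-d}k^\infty_{ij}x^j\dd x^i$. So $\zeta^\infty$ is a rotation.

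If $w=0$, then $\dd\alpha=0$ says that $x\wedge k^\infty x=0$, so $k^\infty$ is scalar. If $w=1$, then $k^\infty(x,x)=0$ by the Killing equation. Cartan's formula for the homogeneous closed form $\alpha$ gives $(3-d)\alpha=0$. The coefficients of $k^\infty$ are then symmetric in one pair of indices and skew in another, so they vanish. If $w=2$, then $K^\infty=k^\infty$ is quadratic in the angular momenta, that is, a Killing tensor of the sphere.

\textbf{Case 2} ($K$ depends on $t$). The operator $\partial_t$ lowers weights, so it is nilpotent on Killing tensors. We may therefore assume that $\partial_tK$ is non-zero and independent of $t$. Its weight is at most one, and its leading term is that of $\partial_t\bar K$. The flat Killing equation gives $\partial_t\bar K_{tt}=0$ and $2\partial_t\bar K_{ti}=-\partial_i\bar K_{tt}$. By Case~1 this leaves only a multiple of $|p|^2$ for the leading term. After rescaling, Lemma~\ref{lem:poly} gives
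\[
K=K'+t(H+p_t^2),\qquad \partial_tK'=0 .
\]
Hence $\bar K-(t|p|^2+p_t\,x\cdot p)$ is a $t$-independent flat Killing tensor. It follows that $k(\dd r,\cdot)=O(r)$ and $2\zeta=x+Bx+\upsilon$, where $B\in\so(d)$, $\upsilon=O(\log r)$ and $\partial\upsilon=O(r^{-1})$.

The terms of $\dot K=0$ linear in $p_t$ read
\[
(\mathcal L_{2\zeta}h)(\pi,\pi)=-2W|\pi|_h^2-4k(\pi,F\pi).
\]
The last term is $h$-traceless, and its radial component is $O(r^{2-d-\epsilon})$. By \eqref{eq:AF}, $\mathcal L_xh=2h-\Phi|\dd x|^2$ and $\mathcal L_{Bx}h=0$ up to $O(r^{2-d-\epsilon})$. The radial component and the trace therefore give
\[
\partial_r\upsilon^r=\tfrac32\Phi\,(1+o(1)),\qquad \partial_i\upsilon^i=\tfrac32d\,\Phi\,(1+o(1)).
\]
Let $\bar\upsilon(r)$ be the mean of $\upsilon^r$ over spheres. The mean of $\partial_i\upsilon^i$ is $\bar\upsilon'+(d-1)\bar\upsilon/r$, so $\bar\upsilon'$ and $\bar\upsilon/r$ are both asymptotic to $\frac32\Phi$. Then $|\bar\upsilon|$ is increasing and tends to zero, which is impossible. So Case~2 does not occur.

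The statements about a Killing vector $X$ follow by taking $K=p_tX$.
\end{proof}

\section{Separable coordinates near infinity}\label{sec:infinity}

From now on $g$ has a separable chart in the standard form \eqref{eq:sep}.

\begin{proposition}
We have $\partial_t\in V$, and there are no null coordinates.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:lead}, $p_t$ commutes with $V$ and with the $K_j$. So $p_t=\sum_if^i(q)p_i$, summed over all coordinates of the chart, and $p_t$ is constant on the Lagrangian level sets of these integrals. On such a level set the $p_\alpha$ are constant and $p_a$ depends only on $q^a$. Differentiating with respect to $q^a$ gives
\[
f^a\,\frac{\partial H/\partial q^a}{\partial H/\partial p_a}=\sum_i(\partial_af^i)\,p_i .
\]
Since $q^a$ is of second class, $f^a=0$, and then the $f^\alpha$ are constant. Thus $\partial_t\in V$. Each $\nabla q^a$ is orthogonal to the timelike vector $\partial_t$, so it is not null.
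\end{proof}

Call the distribution $V^\perp$ \emph{horizontal}, and let $\mathcal K=\operatorname{span}(K_j)\oplus\Sym V$. The following facts hold in the given chart. By analytic continuation they hold wherever a basis of $V$ is pointwise independent.
\begin{itemize}
\item The elements of $V$ and $\mathcal K$ are in involution.
\item $V^\perp$ is integrable, and is preserved by each endomorphism $K\in\mathcal K$.
\item The horizontal parts of these endomorphisms commute and have vanishing Haantjes tensors.
\end{itemize}
We first describe the limit of this structure. Let $\ft\subset\so(d)$ be the abelian algebra spanned by the leading terms of the elements of $V\setminus\R\partial_t$. Its dimension is $l=\dim V-1$, so $k=d-l\ge2$. Let $\cS$ be the span of the leading terms of the elements of $\mathcal K$ of weight two. On the sphere, horizontal means orthogonal to $\ft$. We write $\mathcal O$ for a small open subset of the sphere, which we shrink when necessary.

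\begin{proposition}\label{prop:limit}
The algebra $\ft$ is spanned by the rotations $B_i=\partial/\partial\phi_i$ in $l$ mutually orthogonal planes. On some $\mathcal O$ the tensors in $\cS$ have $k-1$ common horizontal eigenlines. At each point of $\mathcal O$ the eigenvalues on these lines give an isomorphism $\cS/\Sym\ft\cong\R^{k-1}$. Moreover, $\cS$ contains every $\ft$-invariant Killing tensor of the sphere with these eigenlines. In particular $I\in\cS$.
\end{proposition}

\begin{proof}
The listed properties pass to the leading terms under the rescaling $(t,x)\mapsto\lambda(t,x)$, $\lambda\to\infty$. Decompose $\R^d$ into a subspace annihilated by $\ft$ and orthogonal planes on which $\ft$ acts non-trivially, with polar coordinates $(r_i,\phi_i)$. For $B=\sum b_iB_i\in\ft$, integrability says that $\dd B^\flat=2\sum b_ir_i\,\dd r_i\wedge\dd\phi_i$ vanishes on pairs of horizontal vectors. Each $\partial/\partial r_i$ is horizontal, so no non-zero combination of the $B_i$ is horizontal at a generic point. Hence the $B_i$ span $\ft$.

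Next, an invariant Killing tensor which annihilates the horizontal distribution has the form $c^{\alpha\beta}p_\alpha p_\beta$ with invariant coefficients. The Killing equation makes these coefficients constant. By Proposition~\ref{prop:lead}, the leading terms of weight at most one therefore lie in $\R|p|^2\oplus\R p_t^2\oplus p_t\ft$, and they clearly span this space. The leading terms of $\mathcal K$ span a space of the same dimension as $\mathcal K$. So the horizontal parts of $\cS$ form a space $\cS/\Sym\ft$ of dimension $k-1$.

Choose $\mathcal O$ on which the joint horizontal eigenspaces $D_a$ of $\cS$ are smooth. Let $\kappa$ be an invariant Killing tensor acting on each $D_a$ as a scalar $\lambda_a$. For a unit field $X$ in $D_a$ and a vector $Y\in D_b$, the Killing equation gives Eisenhart's equations
\begin{equation}\label{eq:Eis}
Y(\lambda_a)=-2(\lambda_a-\lambda_b)\langle\nabla_XX,Y\rangle .
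\end{equation}
So the $\lambda_a$ are determined by their values at any one point. There are consequently at least $k-1$ eigenspaces. Since the horizontal spaces of the sphere have dimension $k-1$, the remaining assertions follow.
\end{proof}

We change the basis of $\mathcal K$ so that $K_0=H$ and $K_1,\dots,K_{k-1}$ have weight two, with leading terms $\kappa_1=I,\kappa_2,\dots,\kappa_{k-1}$ forming a basis of $\cS/\Sym\ft$.

\begin{proposition}\label{prop:normal}
On a sector $\R\times(s_0,\infty)\times\mathcal O$ there are coordinates $(t,s,n)$, differing from the original $(t,r,x/r)$ by $O(r^{-1})$, $O(1)$ and $O(r^{-1})$ respectively, in which $V=\R\partial_t\oplus\ft$ and
\begin{equation}\label{eq:normal}
\Omega(s,n)\,(H+p_t^2)=X(s)p_s^2+\kappa_s+2p_tb_s+c_sp_t^2,\qquad \kappa_s\in\cS,\quad b_s\in\ft,\quad c_s\in\R .
\end{equation}
There is a $\ft$-invariant function $v$ on $\mathcal O$ such that, with differentials taken on the sphere,
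\begin{equation}\label{eq:Omega}
\Omega=1+s^{-2}v+O(s^{-3}),\qquad \dd\Omega=\kappa_s\,\dd v .
\end{equation}
Relative to the product metric on $\R\times S^{d-1}$,
\begin{equation}\label{eq:det}
\det\big(\kappa_s+2p_tb_s+(c_s-\Omega)p_t^2\big)=C(s)\,\Omega^{d-1}.
\end{equation}
The eigenlines of Proposition~\ref{prop:limit} and the $B_i$ are the coordinate directions of an orthogonal separable chart on $\mathcal O$.
\end{proposition}

\begin{proof}
We first construct the coordinates. In the cone over $\mathcal O$, the horizontal parts of $H$ and the $r^{-2}K_j$ differ from their flat limits by $O(r^{-1})$. For large $r$ they are therefore pointwise independent and have $k$ common eigenlines. By Haantjes' theorem \cite{Haa55} each eigenline is hypersurface-orthogonal.

One eigenline is spanned by a field $Y=\partial_r+O(r^{-1})$ with $Y(r)=1$. Along $Y$ the derivative of $x/r$ is $O(r^{-2})$. So is the derivative of $t$, because $\dd t=-\theta$ on horizontal vectors. Thus $t$ and $x/r$ converge along the integral curves of $Y$, and we take their limits as the new coordinates $t$ and $n$. We take $s$ constant on the hypersurfaces orthogonal to $Y$ and equal to $r$ on one integral curve. Integration gives the stated estimates.

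The fields in $V$ descend to the space of integral curves of $Y$. So do the horizontal foliation and the hypersurfaces orthogonal to the other eigenlines. Each of these objects can therefore be computed by letting $r\to\infty$. Choose $X_i\in V$ with leading term $B_i$, adding a multiple of $\partial_t$ so that its $t$-component in the original coordinates is $O(r^{-1})$. In the new coordinates $X_i=B_i$, and the horizontal distribution is given by $\dd t=\dd\phi_i=0$. The other eigenlines are orthogonal to the level sets of functions $q^a(n)$, $a=1,\dots,k-1$, which together with the $\phi_i$ are orthogonal coordinates on $\mathcal O$. Put $q^0=s$.

By pointwise independence we can write $\sum_j\varphi_{aj}K_j=p_a^2+A_a$, where $\varphi_{aj}$ and $A_a\in\Sym V$ are functions of $q^0,\dots,q^{k-1}$. The level sets of the integrals are Lagrangian, so $\partial_bp_a=\partial_ap_b$ on them for every choice of signs of the $p_a$. Both sides must then vanish when $a\neq b$. Thus $\varphi_{aj}$ and $A_a$ depend only on $q^a$.

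As $s\to\infty$ we have $K_j^{aa}\to\kappa_j^{aa}$ and $g^{aa}\to0$ for $a,j\ge1$. Hence $(\varphi_{aj})_{a,j\ge1}$ has inverse $(\kappa_j^{aa})$, and the angular equations can be solved to give
\[
K_j=\kappa_j+2p_t\beta_j+w_jp_t^2-v_jH,\qquad j\ge1 .
\]
Here the part independent of $p_t$ and $H$ has been identified by letting $s\to\infty$. In particular the chart on $\mathcal O$ is separable. Each of $v_j$, $w_j$ and the components of $\beta_j(n)\in\ft$ solves a system $\sum_{j\ge1}\varphi_{aj}u_j=f_a(q^a)$. Differentiating this system with respect to $q^b$, $b\ne a$, shows that $(\partial_bu_j)_j$ is proportional to $(\kappa_j^{bb})_j$. In other words,
\begin{equation}\label{eq:BD}
\dd u_j=\kappa_j\,\dd u_1 .
\end{equation}

The radial equation can be written $X(s)p_s^2+A(s)+\sum_{j\ge1}\psi_j(s)K_j=H$. Comparison with the flat limit gives $X=1+O(s^{-1})$ and $s^2\psi_j=\delta_{j1}+O(s^{-1})$. With $\Omega=1+\sum\psi_jv_j$ we obtain
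\[
\Omega\,(H+p_t^2)=Xp_s^2+A(s)+p_t^2+\sum_j\psi_j\big(\kappa_j+2p_t\beta_j+(w_j+v_j)p_t^2\big).
\]
The Gram matrix of $V$ has entries $g(\partial_t,\partial_t)=-1+\Phi+O(r^{-2-\epsilon})$ and $g(\partial_t,X_i)=O(r^{-1})$. Inverting it gives
\begin{equation}\label{eq:gtt}
g^{tt}=-1-\mu s^{2-d}+O(s^{-2-\epsilon}),\qquad g^{t\phi_i}=O(s^{-3}).
\end{equation}
Compare the coefficients of $p_t^2$ and of $p_tp_{\phi_i}$ at two points of $\mathcal O$, multiply by $s^2$ and let $s\to\infty$. This shows that $w_1+v_1$ and $\beta_1$ are constant. By \eqref{eq:BD} so are all $w_j+v_j$ and $\beta_j$. We obtain \eqref{eq:normal} and \eqref{eq:Omega} with $v=v_1$.

Finally, by \eqref{eq:Rob}, $\sqrt{|\det g|}/\Omega$ is a function of $s$ times a density on $\mathcal O$. Letting $s\to\infty$ identifies this density with the round one, which gives \eqref{eq:det}.
\end{proof}

\begin{proposition}\label{prop:CT}
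After replacing $s$ by a function $s+O(1)$ of $s$, we have
\begin{equation}\label{eq:L}
\kappa_s/\Omega=s^{-2}I-s^{-4}L+O(s^{-4-\epsilon}),
\end{equation}
where $L$ is a concircular tensor with $\dd\tr L=\dd v$. The horizontal coordinate lines are eigenlines of $L$, and its matrix $S$ commutes with $\ft$.
\end{proposition}

\begin{proof}
Fix a complement $\cS'$ of $\R I$ in $\cS$. Normalize $s$ so that $\kappa_s=s^{-2}(I+E(s))$ with $E\in\cS'$; then $E=O(s^{-1})$. The inverse of the quotient metric $h$ is $(Xp_s^2+\kappa_s)/\Omega$. Let $\mathrm{II}$ be the shape operator of the level sets of $s$ for $h$, and let a dot denote $s\partial_s$. By \eqref{eq:Omega},
\[
sX^{-1/2}\,\mathrm{II}=\big(1-\tfrac32s^{-2}v+O(s^{-3})\big)I-\tfrac12\Omega^{-1/2}\dot E\,(I+E)^{-1}.
\]
For a spherically symmetric metric, the curvature components with one radial and three angular indices vanish. By \eqref{eq:AF}, the corresponding orthonormal components for $h$ are therefore $O(s^{-4-\epsilon})$. The Codazzi equation becomes
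\[
(\dd^\nabla+O(s^{-1}))\dot E+3s^{-2}\dd^\nabla(vI)=O(s^{-2-\epsilon}),
\]
where $\dd^\nabla$ is the Codazzi operator of the round sphere.

A tensor which is both Killing and Codazzi is parallel, so $\dd^\nabla$ is injective on the finite-dimensional space $\cS'$. We may thus solve for $\dot E$ and integrate. This gives $E=s^{-2}E_*+O(s^{-2-\epsilon})$, with $E_*\in\cS'$ and $\dd^\nabla(2E_*-3vI)=0$.

The covariant derivative of $2E_*-3vI$ is therefore totally symmetric. Since $E_*$ is Killing, this derivative equals $-(v_aI_{bc}+v_bI_{ca}+v_cI_{ab})$, where $v_a=\nabla_av$. So $L=vI-E_*$ satisfies $\nabla_cL_{ab}=v_{(a}I_{b)c}$, and \eqref{eq:L} holds. The last assertions follow from $E_*\in\cS$ and the $\ft$-invariance of $L$.
\end{proof}

\section{Classification of separable asymptotically flat vacuum metrics}\label{sec:class}

The classification depends on whether $S$ is scalar. If it is not, the Robertson condition brings the metric to the form \eqref{eq:form}. The vacuum equations are then rational in the angular coordinates, and their poles at complex points determine $\chi$ and $\delta$. If $S$ is scalar, the Robertson condition and one further vacuum equation force the symmetry of \eqref{eq:unitary}.

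Both cases use elliptic coordinates. Let $S$ be a symmetric matrix with distinct eigenvalues $e_1,\dots,e_m$, $m\ge2$, and eigenspaces $E_\alpha$ of dimensions $d_\alpha$. Write $n=\sum\sqrt{y_\alpha}\,\nu_\alpha$, where $\nu=(\nu_\alpha)$ lies in the product $\Sigma$ of the unit spheres of the $E_\alpha$. We denote the metrics of these spheres by $g_\alpha$, and work where all $y_\alpha>0$. The elliptic coordinates $z_1,\dots,z_{m-1}$ are defined by
\[
U(z)=\frac{\prod_{a}(z-z_a)}{P(z)},\qquad P(z)=\prod_\alpha(z+e_\alpha),\qquad\text{so that}\quad y_\alpha=\frac{\prod_a(z_a+e_\alpha)}{\prod_{\beta\ne\alpha}(e_\alpha-e_\beta)} .
\]
The round metric is a warped product with base coordinates $z_a$ and fibre metric $\sum y_\alpha g_\alpha$. The tensor $L$ has the simple eigenvalue $-z_a$ on $\partial/\partial z_a$, and the eigenvalue $e_\alpha$ on the $\alpha$-th factor of $\Sigma$.

\begin{lemma}\label{lem:ell}
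Let $S$ be any non-scalar symmetric matrix which commutes with $\ft$, and for which the horizontal coordinate lines are eigenlines of $L$. Let $\cS_0\subset\cS$ consist of the tensors annihilating all $\dd z_a$. Then $\cS$ is spanned by $\cS_0$ and the $Q_z$. The elements of $\cS_0$ are contravariant tensors on $\Sigma$ which do not depend on the $z_a$.
\end{lemma}

\begin{proof}
The $\partial/\partial z_a$ span horizontal simple eigenlines of $L$, so they are coordinate directions. By Proposition~\ref{prop:limit}, $Q_z\in\cS$. At a given point, the vectors of eigenvalues $(U(z)/(z-z_a))_a$ span $\R^{m-1}$ as $z$ varies. So we can subtract from $\kappa\in\cS$ a combination of the $Q_z$ to make its eigenvalues on the $\partial/\partial z_a$ vanish at that point.

The leaves $\nu=\mathrm{const}$ are totally geodesic, so these eigenvalues satisfy a closed subsystem of \eqref{eq:Eis}. Hence they vanish identically. For $\kappa\in\cS_0$, the terms of the Killing equation linear in $p_{z_a}$ say that $\partial\kappa/\partial z_a=0$.
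\end{proof}

In particular, at fixed $\nu$ every endomorphism $\kappa\in\cS$ is polynomial in the $z_a$. Its eigenvalues $M_a$ on the $\partial/\partial z_a$ do not depend on $\nu$, and they are permuted by permutations of the $z_a$.

\subsection{The case of a non-trivial concircular tensor}

\begin{proposition}\label{prop:nonscalar}
If the matrix $S$ of Proposition~\ref{prop:CT} is not scalar, then $g$ is a Myers--Perry metric on the sector, for large $s$.
\end{proposition}

\begin{proof}
Let $\mathcal D=\R p_t^2\oplus p_t\ft\oplus\cS_0$. This is a finite-dimensional space of tensors on $\R\times\Sigma$, and it contains $\Sym V$. For $\delta=\delta_0+\delta_1+\delta_2$, decomposed accordingly, we put
\begin{equation}\label{eq:D}
D=\rho\,\delta_0+\rho^2\delta_1+\rho^3\delta_2 .
\end{equation}

\begin{claim}\label{cl:form}
The metric has the form \eqref{eq:form} with $\delta(\rho)\in\mathcal D$, and $\chi,D=O(\rho^{-\epsilon/2})$.
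\end{claim}

\begin{proof}[Proof of claim]
Since $\dd v=-\sum\dd z_a$, we have $\dd U(z)=Q_z\dd v$. By \eqref{eq:Omega} and Lemma~\ref{lem:ell}, at fixed $s$ the function $\Omega$ is a constant plus a combination of the $U(z)$. So it is a symmetric polynomial of degree at most one in each $z_a$. The eigenvalues $M_a$ of $\kappa_s$ are $-\partial\Omega/\partial z_a$, and they are non-zero. The left side of \eqref{eq:det} is $\prod M_a$ times a polynomial in the $z_a$. Hence $M_a$ divides $\Omega^{d-1}$.

Suppose $m\ge3$. By \eqref{eq:L} the $M_a$ are distinct for large $s$, so by symmetry they are not constant. Thus $\Omega$ has a non-constant factor which does not involve $z_a$. The irreducible factors of $\Omega$ involve disjoint sets of variables, and these sets form a partition invariant under all permutations. This partition has more than one part, so its parts are singletons. Therefore
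\[
\Omega=\tilde c(s)\prod_a(\rho-z_a)
\]
for some $\rho=\rho(s)$. For $m=2$ this holds trivially.

Now $\Omega$ is a multiple of $U(\rho)$, and $M_a/\Omega=1/(\rho-z_a)$. So $U(\rho)\kappa_s/\Omega-Q_\rho\in\cS_0$. By \eqref{eq:L}, $\rho=s^2+O(s^{-\epsilon})$. We can therefore use $\rho$ as a coordinate, and \eqref{eq:normal} becomes \eqref{eq:form} with $\chi=O(\rho^{-1/2})$. Equation \eqref{eq:L} also gives $\kappa_s/\Omega-(\rho+L)^{-1}=O(s^{-4-\epsilon})$. Together with \eqref{eq:gtt} and $U(\rho)\sim1/\rho$, this gives the estimate for $D$.
\end{proof}

Next we write down the vacuum equations. Put $z_0=\rho$ and $U_a=\prod_{b\ne a}(z_a-z_b)$, with indices now running from $0$ to $m-1$. The metric is block diagonal, and
\[
H=\sum_{a=0}^{m-1}\frac{4P(z_a)}{U_a}p_a^2+\chi\,\frac{4P(\rho)}{U_0}p_0^2+G,
\]
where the inverse metric $G$ of the fibre $\R\times\Sigma$ is
\[
G=G_0+\frac{\delta}{U(\rho)},\qquad G_0=-p_t^2+\sum_\alpha\frac{g_\alpha^{-1}}{(\rho+e_\alpha)y_\alpha}.
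\]
By \eqref{eq:det}, $\ell=\log\det(GG_0^{-1})$ depends only on $\rho$. Put
\[
J_a=(\partial_aG)G^{-1},\qquad q(z)=\sum_\alpha\frac{d_\alpha}{2(z+e_\alpha)},\qquad \eta=\tfrac12\big(\log(1+\chi)-\ell\big).
\]
The base metric does not depend on the point of the fibre. So the fibre block of the Ricci endomorphism is
\[
\Ric(G)+\tfrac12\sum_a|\det g|^{-1/2}\,\partial_a\big(|\det g|^{1/2}g^{aa}J_a\big).
\]
The vanishing of this block and of $R_{11}$ gives
\begin{gather}
(1+\chi)\frac{4P(\rho)}{U_0}\big(\partial_0+q(\rho)+\eta'\big)J_0+\sum_{a\ge1}\frac{4P(z_a)}{U_a}\big(\partial_a+q(z_a)\big)J_a+2\Ric(G)=0,\label{eq:fibre}\\
R^{\mathrm{base}}_{11}+\tfrac12\nabla_1\nabla_1\log|\det G|-\tfrac14\tr J_1^2=0 .\label{eq:base}
\end{gather}

Fix $\nu$ and $z_2,\dots,z_{m-1}$, and write
\[
z=z_1,\qquad u=\rho-z,\qquad T(z)=\frac{P(z)}{\prod_{a\ge2}(z-z_a)},\qquad c_\alpha=\frac{\prod_{a\ge2}(z_a+e_\alpha)}{\prod_{\beta\ne\alpha}(e_\alpha-e_\beta)} .
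\]
Let $N$ be the endomorphism obtained from $D$ by lowering an index with the non-degenerate form $-\dd t^2+\sum c_\alpha g_\alpha$. Let $\Pi$ be the projection onto $\partial_t$ along $T\Sigma$. Both are self-adjoint for this form.

In what follows, braces denote anticommutators and a dot denotes $\rho\,\dd/\dd\rho$. We put $Y=(D,\dot D,\chi,\dot\eta)$, which tends to zero by Claim~\ref{cl:form}. The symbol $\mathcal E_j$ stands for an analytic function of $(1/\rho,Y)$ near the origin, bounded by $C(|Y|^j/\rho+|Y|^{j+1})$. These functions depend only on $S$, $\mathcal D$ and the point fixed above, and not on the particular solution.

\begin{claim}\label{cl:poles}
The following equations hold:
\begin{align}
2\dot N+(d-2)N&=\mathcal E_1,\label{eq:p1}\\
\{N,\dot N\}+2N\Pi N-\{\Pi,N^2\}+2\chi N&=\mathcal E_2,\label{eq:p2}\\
\chi-\tr N+\tr(\Pi N)&=\mathcal E_1,\label{eq:p3}\\
\tr N^j&=\mathcal E_j\qquad(j\ge1).\label{eq:p4}
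\end{align}
Moreover, $\chi$ and $\ell$ are fixed analytic functions of $(1/\rho,D)$ which vanish for $D=0$.
\end{claim}

\begin{proof}[Proof of claim]
We have $U(\rho)=u/T(\rho)$ and $G=Z/u$, where
\[
Z=A(\rho)-B(z),\qquad B(z)=-zp_t^2-\sum_\alpha\frac{g_\alpha^{-1}}{c_\alpha(z+e_\alpha)},\qquad A=B+\Delta,\qquad\Delta=T\delta .
\]
Thus $J_0=A'Z^{-1}-1/u$ and $J_1=-B'Z^{-1}+1/u$. Multiply \eqref{eq:fibre} by $U(\rho)/4$, and by $Z$ on the right. We obtain
\begin{multline}\label{eq:exact}
(1+\chi)\Big[A''-A'Z^{-1}A'+\frac Z{u^2}+(q(\rho)+\eta')\Big(A'-\frac Zu\Big)\Big]\\
+\frac{T(z)}{T(\rho)}\Big[B''+B'Z^{-1}B'-\frac Z{u^2}+q(z)\Big(B'-\frac Zu\Big)\Big]+\frac{u}{4T(\rho)}\mathcal R\,Z=0 ,
\end{multline}
where $\mathcal R$ is the sum of $2\Ric(G)$ and the terms of \eqref{eq:fibre} with $a\ge2$.

At fixed $\rho$, the equations \eqref{eq:exact}, \eqref{eq:base} and $\det(GG_0^{-1})=e^\ell$ are rational in $z$. They therefore hold for complex $z$. We take their Laurent coefficients in $u$ on the circle $|u|=\rho/2$.

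First we check that these coefficients behave uniformly in $\rho$. Put $u=\rho w$. Multiply the $tt$, $t\Sigma$ and $\Sigma\Sigma$ components of $A,B,Z,\Delta$ by $\rho^{-1}$, $1$ and $\rho$ respectively, with a further factor $\rho$ for each derivative in $\rho$ or $z$. Then $\Delta$ becomes $(T(\rho)/\rho^2)D$, and $B$ becomes
\[
-(1-w)p_t^2-\sum_\alpha\frac{g_\alpha^{-1}}{c_\alpha(1-w+e_\alpha/\rho)} .
\]
This tensor, $T(z)/T(\rho)$ and $\rho q(z)$ are analytic in $(1/\rho,w)$ for large $\rho$ and $|w|\le\frac12$. In the rescaled frame, $\rho^2\mathcal R$ is analytic in $(1/\rho,w,D/w)$. Indeed $U_a$ is of size $\rho^2$ for $a\ge2$, and after a rescaling of $t$ the tensor $G$ is $\rho^{-2}$ times a non-degenerate tensor analytic in these variables. Hence on $|w|=\frac12$ the rescaled equations can be expanded in convergent power series in $1/\rho$ and the small quantities. The term $(1+\chi)A''$ does not depend on $u$, so $\ddot D$ does not enter the negative powers of $u$.

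Now assign order one to $u$, and to each of $\Delta,\chi,\eta'$ and their derivatives. In a term of order $i$, the coefficient of $u^{-j}$ has degree $i+j$ in the small quantities. Put
\[
\cN=\Delta B'(\rho)^{-1},\quad\cN_1=\Delta'B'(\rho)^{-1},\quad\Gamma=B''(\rho)B'(\rho)^{-1},\quad R=(u+\cN)^{-1}=\frac1u-\frac{\cN}{u^2}+\frac{\cN^2}{u^3}-\cdots .
\]
The terms of order $-1$ in \eqref{eq:exact} cancel, and the term containing $\mathcal R$ has order at least two. The terms of order zero, multiplied on the right by $B'(\rho)^{-1}$, are
\[
2\Gamma-\{R,\cN_1+u\Gamma\}+\Big(\chi+u\frac{T'}{T}\Big)\Big(\frac{u+\cN}{u^2}-R\Big)-\frac{2q\cN}{u},
\]
with $T$ and $q$ evaluated at $\rho$. The coefficients of $u^{-1}$ and $u^{-2}$ in this expression are
\[
-2\cN_1+\{\cN,\Gamma\}+2\Big(\frac{T'}T-q\Big)\cN,\qquad \{\cN,\cN_1\}-\{\cN^2,\Gamma\}+2\chi\cN-\frac{T'}T\cN^2 .
\]
In the rescaled frame, at $1/\rho=0$,
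\[
\cN/\rho=N,\qquad\cN_1=\dot N-N+\{\Pi,N\},\qquad\rho\Gamma=2\Pi-2,\qquad\rho T'/T=2,\qquad\rho q=d/2 .
\]
Substitution gives \eqref{eq:p1} and \eqref{eq:p2}.

In \eqref{eq:base} we take the coefficient of $u^{-2}$. The Hessian term has at most a simple pole at $u=0$, because $\ell$ depends only on $\rho$. The base is flat when $\chi=0$, and $g_{11}g^{00}=-(1+\chi)T(\rho)/T(z)$. Since $g_{00}$ and $g_{11}$ have simple zeros at $u=0$, the curvature formula for an orthogonal metric gives $R_{11}^{\mathrm{base}}=-\chi/(2u^2)$ up to a simple pole. Finally,
\[
J_1=\Big(\frac1u-R\Big)+\Big(u\Gamma R-\frac{u^2}2R\Gamma R\Big)+\text{terms of order at least one}.
\]
So the coefficient of $u^{-2}$ in $\tr J_1^2$ is $\tr(\cN\Gamma)$ plus terms of higher degree in $D$. This expresses $\chi=-\frac12\tr(\cN\Gamma)+\cdots$ as an analytic function of $(1/\rho,D)$, and proves \eqref{eq:p3}.

The function
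\[
\ell=\sum_{j\ge1}\frac{(-1)^{j-1}}{j\,u^j}\tr\big(\Delta G_0^{-1}\big)^j
\]
does not depend on $u$. Its coefficient of $u^{-j}$ gives \eqref{eq:p4}, and its value at $w=\frac12$ is analytic in $(1/\rho,D)$.
\end{proof}

\begin{claim}\label{cl:unique}
The limit $D_\infty=\lim_{\rho\to\infty}\rho^{d/2-1}D$ exists, and its $tt$ component is $-\mu$. Given $S$ and $\mathcal D$, it determines $\chi$ and $\delta$ for large $\rho$.
\end{claim}

\begin{proof}[Proof of claim]
Suitable entries of $N$ at finitely many points $\nu$ are linear coordinates on $\mathcal D$. Take the corresponding components of \eqref{eq:p1}, and eliminate $\chi$ and $\dot\eta$ by the last statement of Claim~\ref{cl:poles}. The implicit function theorem gives an analytic equation
\[
\dot D=(1-d/2)D+F(1/\rho,D),\qquad |F|\le C(|D|/\rho+|D|^2).
\]
Since $D=O(\rho^{-\epsilon/2})$, the function $\tilde D=\rho^{d/2-1}D$ satisfies $|\dd\tilde D/\dd\rho|\le C\rho^{-1-\epsilon/2}|\tilde D|$. The difference of two such solutions satisfies the same inequality. By Gronwall's inequality, $\tilde D$ has a limit and is determined by it. At real points of the sector, inverting $G$ gives $g(\partial_t,\partial_t)=-1-D^{tt}+o(\rho^{1-d/2})$. So $D_\infty^{tt}=-\mu$ by \eqref{eq:AF}.
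\end{proof}

It remains to find $D_\infty$. From now on $N$ denotes the endomorphism associated with $D_\infty$. By \eqref{eq:p4} it is nilpotent, and $\Pi N\Pi=\mu\Pi$. By \eqref{eq:p3}, $\rho^{d/2-1}\chi\to-\mu$. Multiplying \eqref{eq:p2} by $\rho^{d-2}$ and passing to the limit, we find
\begin{equation}\label{eq:alg}
2N\Pi N-\{\Pi,N^2\}=N\big(2\mu+(d-2)N\big).
\end{equation}
Apply this to $\partial_t$. The result is $(d-1)N^2\partial_t=-\Pi N^2\partial_t$, so $\partial_t$ is an eigenvector of the nilpotent endomorphism $N^2$. Hence $N^2\Pi=0$, and by self-adjointness $\Pi N^2=0$. Since $\mu\ne0$, the factor $2\mu+(d-2)N$ is invertible. So \eqref{eq:alg} shows that $N$ has rank one. The mixed components of $D_\infty$ lie in $\ft$, and therefore
\[
D_\infty=-\mu\,(p_t+\xi)^2,\qquad\xi\in\ft .
\]

The equation $\tr N=0$ now reads $\sum_\alpha c_\alpha|\xi\nu_\alpha|^2=1$. Varying one $\nu_\alpha$ at a time shows that $-\xi^2$ acts on $E_\alpha$ as a scalar $a_\alpha^2$. By Lagrange interpolation, $\sum c_\alpha=0$ and $\sum c_\alpha e_\alpha=1$, and the vectors $(c_\alpha)$ span the hyperplane $\sum c_\alpha=0$ as $z_2,\dots,z_{m-1}$ vary. Hence $a_\alpha^2-e_\alpha$ does not depend on $\alpha$.

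Adding a constant to $S$ and subtracting it from $\rho$ changes neither the form \eqref{eq:form} nor $D_\infty$. So we may assume that $S=-\xi^2$. The Myers--Perry metric \eqref{eq:MP} is a separable vacuum metric which satisfies the conclusions of Claim~\ref{cl:form}, with the same $S$, $\mathcal D$ and $D_\infty$. By Claim~\ref{cl:unique} it coincides with $g$.
\end{proof}

\subsection{The case of a trivial concircular tensor}

\begin{proposition}\label{prop:scalar}
If the matrix $S$ of Proposition~\ref{prop:CT} is scalar, then on the sector $g$ is either the Myers--Perry metric with $\xi=0$ or of the form \eqref{eq:unitary}.
\end{proposition}

\begin{proof}
Now $v$ is constant, so $\Omega$ depends only on $s$ by \eqref{eq:Omega}. Introducing arc length and completing the square in \eqref{eq:normal}, we get
\[
H=p_\sigma^2-f(\sigma)^{-2}\big(p_t+b(\sigma)\big)^2+\kappa(\sigma),\qquad b\in\ft,\quad\kappa\in\cS .
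\]
Here $\kappa$ is positive definite, and by \eqref{eq:det} its determinant is constant on $\mathcal O$.

\begin{claim}
We have $\kappa=c\,(I+C)$ with $c>0$ and $C\in\Sym\ft$.
\end{claim}

\begin{proof}[Proof of claim]
By \cite[Theorem~1.3]{RM14}, every orthogonal separable chart on a space of constant curvature diagonalizes a concircular tensor which is not a multiple of the metric. Apply this to the chart on $\mathcal O$, and let $S'$ be the resulting non-scalar matrix.

Since $B_in$ is an eigenvector of this tensor, $S'B_ix=\alpha B_ix+\beta x$ on an open cone, for some functions $\alpha,\beta$. Projection onto the $i$-th plane shows that $\beta$ depends only on the component of $x$ in that plane. Varying the complementary component then gives $\beta=0$. So the plane lies in an eigenspace of $S'$, and Lemma~\ref{lem:ell} applies to $S'$.

At fixed $\nu$, the horizontal eigenvalues of $\kappa$ and the determinant of its remaining block are polynomials in the $z_a$. Their product is a non-zero constant, so none of them depends on the $z_a$. By symmetry the $M_a$ are all equal to one constant $c$, and so $\kappa-cI\in\cS_0$. Each remaining horizontal coordinate line is tangent to a factor of $\Sigma$. The eigenvalue of $\kappa$ on it has the form $c+y_\alpha\lambda(\nu)$, which forces $\lambda=0$. Thus $\kappa-cI$ has no horizontal part, and it lies in $\Sym\ft$.
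\end{proof}

Put $w_i=|B_in|^2$. The polynomial $\Lambda(w)=\det(1+C\operatorname{diag}(w_i))$ is constant on $\mathcal O$. It has degree at most one in each $w_i$, and its coefficients are the principal minors of $C$.

The mean curvature of the level sets of $\sigma$ depends only on $\sigma$. By the equation $R_{\sigma\sigma}=0$, so does the trace of the square of their shape operator. This says that
\begin{equation}\label{eq:Ray}
\tr(\kappa^{-1}\kappa')^2-2f^{-2}\kappa^{-1}(b',b')\quad\text{is constant on }\mathcal O,
\end{equation}
where a prime denotes $\dd/\dd\sigma$. Note that $b\to0$ by \eqref{eq:gtt}. Also $C$ and $b$ are analytic in $\sigma$, because they are determined by inner products of Killing vectors along geodesics.

\textbf{Case 1} ($2l<d$). The $w_i$ range over an open subset of $\R^l$. So all principal minors of $C$ vanish, and $C=0$. Writing $b=\sum b_iB_i$, condition \eqref{eq:Ray} says that $\sum w_ib_i'^2$ is constant. Hence $b=0$. The metric is static and spherically symmetric, so it is the Schwarzschild--Tangherlini metric.

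\textbf{Case 2} ($2l=d$). The $w_i$ range over an open subset of the hyperplane $\sum w_i=1$. So $\Lambda$ minus a constant is divisible by $\sum w_i-1$. The quotient is constant, by the bound on the degrees. Thus the diagonal entries of $C$ are equal, and its principal minors of size at least two vanish. The minors of sizes two and three then give $C=\varkappa\,J\otimes J$, where $J=\sum\pm B_i$ is a complex structure.

Suppose $\varkappa\not\equiv0$. By analyticity the same $J$ serves for all $\sigma$, and we orient the planes so that $J=\sum B_i$. Then \eqref{eq:Ray} says that
\[
\sum w_ib_i'^2-\frac{\varkappa}{1+\varkappa}\Big(\sum w_ib_i'\Big)^2
\]
is constant on the hyperplane. Its quadratic part shows that the $b_i'$ are equal. If instead $\varkappa\equiv0$, the same condition shows that the $b_i'^2$ are equal. By analyticity $b'$ is then a multiple of one fixed $J=\sum\pm B_i$. In either case $b=\omega(\sigma)J$, and $g$ has the form \eqref{eq:unitary}. The asymptotic conditions follow from Proposition~\ref{prop:normal} and \eqref{eq:gtt}.
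\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:nonscalar} and~\ref{prop:scalar} give an isometry from a sector of $M$ onto a sector of one of the two models. It preserves $\partial_t$. Hence it preserves the function $\tau=|1+g_{tt}|$ and the Riemannian metric $g-2(\partial_t^\flat)^2/g_{tt}$, where $g_{tt}=g(\partial_t,\partial_t)$.

Since $\mu\ne0$, for small $\tau_0$ the region $0<\tau<\tau_0$ near infinity is simply connected in both spaces. The parts of it where $\tau$ lies in a compact interval are complete for the Riemannian metric. So the isometry and its inverse can be continued analytically along all paths in these regions. They therefore extend to an isometry between neighbourhoods of infinity.

Conversely, flat space in the form \eqref{eq:form} separates in $t$, $\rho$, the $z_a$, and orthogonal separable coordinates on $\Sigma$ which include the angles rotated by $\xi$. The terms $\chi$ and $\delta$ in \eqref{eq:MP} change only the radial separated equation. Similarly, the metric \eqref{eq:unitary} has $H=p_\sigma^2+R^{-2}I+A(\sigma)$, with $A$ quadratic in $p_t$ and $J$. So it separates in any orthogonal separable coordinates on the sphere which include the $d/2$ angles.
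\end{proof}

\begin{remark}
Case (ii) cannot be omitted. For $d=4$ and $4q^2=p^2+3\mu^2$, the metric
\[
-e^{-2\mu\tau}\dd t^2+e^{\mu\tau}\big(a^2R^4\dd\tau^2+a^2\vartheta^2+R^2\gamma\big),\qquad a^2=\frac p{2\sinh p\tau},\quad aR=\frac q{2\sinh q\tau},
\]
is a static vacuum solution of a type familiar from Kaluza--Klein theory. It is asymptotically flat as $\tau\to0$, with mass parameter $\mu$. For $p^2\ne q^2$ it is not spherically symmetric, and so it is not a Myers--Perry metric.
\end{remark}

\section{Metrics with a regular horizon}\label{sec:horizon}

In this section we prove Theorem~\ref{thm:horizon}. We find two quantities which vanish exactly on the Myers--Perry family, and whose product, suitably weighted, is monotone.

The notation is local to this section. Let $d=2N+2$, and let a dot denote $\dd/\dd\sigma$. For the metric \eqref{eq:unitary} put
\[
\alpha=\frac{\dot R}R,\quad\eta=\frac{\dot a}a,\quad\beta=\eta+\frac{\dot f}f,\quad\Theta=\beta+2N\alpha,\quad x=\frac{a^2}{R^2},\quad j=\frac{a^2\dot\omega^2}{2f^2}.
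\]
The squashed spheres have Ricci eigenvalue $2Nx/R^2$ along $J$, and $2(N+1-x)/R^2$ on its orthogonal complement. The vacuum equations therefore include
\begin{subequations}\label{eq:ODE}
\begin{gather}
\dot\alpha+\Theta\alpha=\frac{2(N+1-x)}{R^2},\qquad\dot\beta+\Theta\beta=\frac{2Nx}{R^2},\qquad\dot\eta+\Theta\eta=\frac{2Nx}{R^2}-j,\label{eq:ODEa}\\
j=\frac{2N(2N+2-x)}{R^2}-4N\alpha\beta-2N(2N-1)\alpha^2-2\beta\eta+2\eta^2 .\label{eq:ODEb}
\end{gather}
\end{subequations}
Define
\[
\Psi=\frac{2(N+1-x)}{R^2}-2\alpha\beta-2(N-1)\alpha^2,\qquad\Xi=\dot x+2(N+1)\alpha(x-1).
\]
Using $\dot x=2x(\eta-\alpha)$, and eliminating $j$ by \eqref{eq:ODEb}, we get from \eqref{eq:ODEa}
\begin{equation}\label{eq:aux}
\dot\alpha=\Psi+\alpha(\beta-2\alpha),\qquad\ddot x=\big(\beta-(2N+4)\alpha\big)\dot x-(4N+2)x\Psi .
\end{equation}
Now differentiate $\Psi$ using \eqref{eq:ODEa}, and $\Xi$ using \eqref{eq:aux}. The result is the linear system
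\begin{equation}\label{eq:lin}
\dot\Psi=-2\Theta\Psi-\frac2{R^2}\Xi,\qquad\dot\Xi=(\beta-2\alpha)\Xi-2(Nx+N+1)\Psi .
\end{equation}
Hence $\mathcal F=faR^{4N+2}\,\Psi\,\Xi$ satisfies
\begin{equation}\label{eq:mono}
\dot{\mathcal F}=-2faR^{4N+2}\Big(\frac{\Xi^2}{R^2}+(Nx+N+1)\Psi^2\Big)\le0 .
\end{equation}

At a regular horizon $\dd/\dd\sigma=f\,\dd/\dd\lambda$. So $\alpha$, $\eta$ and $\dot x$ are bounded by a multiple of $f$, while $\dot f$ is bounded. Thus $\Psi$ and $\Xi$ are bounded, and $\mathcal F\to0$ at the horizon.

At infinity, regard \eqref{eq:lin} as a system for $(\sigma^2\Psi,\sigma\Xi)$ in the variable $\log\sigma$. Its matrix converges to
\[
\begin{pmatrix}-4N&-2\\-(4N+2)&0\end{pmatrix},
\]
which has eigenvalues $2$ and $-(4N+2)$. By Perron's theorem \cite[Chapter~X]{Har64}, every non-zero solution has one of these two exponential rates. Asymptotic flatness gives $(\sigma^2\Psi,\sigma\Xi)\to0$, so this vector is bounded by $\sigma^{-4N-2+o(1)}$. Hence $\mathcal F\to0$ at infinity as well. By \eqref{eq:mono}, $\Psi=\Xi=0$.

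The equation $\Xi=0$ gives $x=1+A/R^{2N+2}$ for a constant $A$. By \eqref{eq:aux}, $\Psi=0$ gives $fa=R\dot R$, the constant factor being fixed at infinity. Substituting this into $\Psi=0$ yields a linear first-order equation for $\dot R^2$ as a function of $R$. Solving it and using \eqref{eq:ODEb}, we find
\[
\dot R^2=1-\frac\mu{R^{2N}}+\frac A{R^{2N+2}},\qquad f^2=\frac{\dot R^2}x,\qquad j=\frac{2(N+1)^2\mu A}{x^2R^{4N+4}} .
\]
The constant of integration is $\mu$ by \eqref{eq:AF}. Since $j\ge0$ and $\mu\ne0$, we can write $A=\mu b^2$ with $b$ real. With a suitable sign of $b$, the formula for $j$ and the condition $\omega\to0$ give
\[
\omega=\frac{\mu b}{R^{2N+2}+\mu b^2}.
\]
This is the Myers--Perry metric with all rotation parameters equal to $b$, and with $R^2=\rho+b^2$. Theorem~\ref{thm:horizon} is proved. \qed

\section{Conclusion}

We have shown that, among stationary asymptotically flat vacuum metrics of non-zero mass in dimension at least five, separability alone leads to the Myers--Perry family. The only exceptions have cohomogeneity one and are not bounded by a regular horizon. The rotational symmetries, the ellipsoidal coordinates and the rank one form of $\delta$ in \eqref{eq:MP} all follow from separability and the field equations.

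Our argument uses the flat region at infinity in an essential way, so it is not a local classification of separable Einstein metrics. That problem remains open, as does the analogue of Theorem~\ref{thm:main} with a cosmological constant. One may also ask whether separability can be weakened to the existence of a single Killing tensor whose leading term is the total angular momentum. Proposition~\ref{prop:lead} does not use separability and is a first step in that direction.

\end{document}
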